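\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\bc{\mathbf{c}}
\def\bh{\mathbf{h}}
\def\e{\epsilon}
\def\SGI{\mathrm{SGI}}
\def\Nil{\mathrm{Nil}}
\def\poly{\mathrm{poly}}
\def\HK{\mathrm{HK}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The spherical Gowers inverse theorem with the optimal dimension threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun proved that a bounded function with large $U^{s+1}$ norm on a non-degenerate quadric in $\F_p^d$ correlates with a $p$-periodic nilsequence of degree $s$, provided that $d\ge(2s+14)(15s+438)$, with bounds that depend on $d$. We show that $d\geq 7$ suffices for every $s$, that the number $7$ cannot be lowered, and that the bounds can be taken independent of both $d$ and $p$. Among all pairs with $d\ge5$, the theorem fails exactly for $(d,s)=(5,4)$ and $(6,5)$. The proof goes through an inverse theorem for the Gowers norms along the lines of the quadric.
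\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
This paper concerns Gowers norms in which all the vertices of a cube are confined to a quadric. We write $\E_{x\in A}$ for the average over a finite set $A$, and $\mathcal C$ for complex conjugation.

\begin{defn}[Local Gowers norms]
A \emph{$k$-cube} in $\Omega\subseteq\F_p^d$ is a tuple $\bc=(x,h_1,\dots,h_k)$ all of whose vertices $x+\omega\cdot h$, $\omega\in\{0,1\}^k$, lie in $\Omega$. The set of $k$-cubes is denoted by $\Box_k(\Omega)$. For a function $f$ on $\Omega$, put
\[
f(\bc):=\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}f(x+\omega\cdot h),\qquad
\|f\|_{U^k(\Omega)}:=\bigl|\E_{\bc\in\Box_k(\Omega)}f(\bc)\bigr|^{1/2^k}.
\]
\end{defn}

As in \cite{SunC}, a \emph{non-degenerate quadratic form} is a function $M(x)=(xA)\cdot x+u\cdot x+v$ on $\F_p^d$ with $A$ symmetric and invertible, and $V(M)$ is its zero set. The class $\Nil^{s;C,1}_p(\F_p^d)$ consists of the scalar $p$-periodic nilsequences of degree at most $s$ and complexity at most $C$ (see Section \ref{s:nil}).

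Let $\SGI(d,s)$ denote the following statement. For each $\e>0$ there are $\delta,C,p_0>0$ such that, whenever $p\ge p_0$ is prime, $M$ is a non-degenerate quadratic form on $\F_p^d$, $|f|\le1$ and $\|f\|_{U^{s+1}(V(M))}>\e$, some $\phi\in\Nil^{s;C,1}_p(\F_p^d)$ satisfies $|\E_{x\in V(M)}f(x)\phi(x)|>\delta$.

This is the spherical analogue of the inverse theorem of Green, Tao and Ziegler \cite{GTZ}. Sun \cite[Theorem 1.2]{SunC} proved it for $d\ge(2s+14)(15s+438)$, and applied it to the geometric Ramsey conjecture in \cite{SunD}. For $s=1$ he needs only $d\ge9$, by a method of Lyall, Magyar and Parshall \cite{LMP}; for $s=2$ the condition reads $d\geq 8424$. We know of no later improvement of this range. Sun also asked whether $\delta$ and $C$ can be made independent of $d$ \cite[Remark 1.3]{SunC}. We answer this question and find the optimal threshold for $d$.

\begin{thm}[Spherical Gowers inverse theorem]\label{main}
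For every $s\ge0$ and $\e>0$ there are $\delta=\delta(s,\e)>0$ and $C=C(s,\e)$ with the following property. Let $p$ be any prime, and let $d\ge5$ with $(d,s)\notin\{(5,4),(6,5)\}$. Let $M$ be a non-degenerate quadratic form on $\F_p^d$. If $|f|\le1$ and $\|f\|_{U^{s+1}(V(M))}>\e$, then there is $\phi\in\Nil^{s;C,1}_p(\F_p^d)$ with
\[
\bigl|\E_{x\in V(M)}f(x)\phi(x)\bigr|>\delta .
\]
\end{thm}

\begin{thm}[Sharpness]\label{sharp}
$\SGI(5,4)$ and $\SGI(6,5)$ are false. So are $\SGI(3,1)$, and $\SGI(d,s)$ for $2\le d\le 4$ and $s\ge d-1$.
\end{thm}

Thus for $d\ge2$, the statement $\SGI(d,s)$ holds for all $s$ if and only if $d\ge7$. The case $s=0$ is trivial, and $\SGI(4,1)$ follows from Corollary \ref{u2}. So $(4,2)$ is the only pair with $d\geq2$ that we leave undecided.

We deduce Theorem \ref{main} from a result with a weaker hypothesis and no exceptional pairs. For odd $p$, a translation puts $M$ in the form $Q-r$ with $Q$ homogeneous and $r\in\F_p$. Let $\cL$ be the set of affine lines contained in $V(M)\setminus\{0\}$, and define the seminorm
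\[
\|f\|_{U^k(\cL)}:=\Bigl(\E_{\ell\in\cL}\|f\|_{U^k(\ell)}^{2^k}\Bigr)^{1/2^k}.
\]

\begin{thm}[Inverse theorem along lines]\label{lines}
For $s\ge1$ and $\e>0$ there are $\delta,C,p_0>0$, depending only on $s$ and $\e$, such that the conclusion of Theorem \ref{main} holds whenever $p\ge p_0$, $d\ge5$, $|f|\le1$ and $\|f\|_{U^{s+1}(\cL)}\ge\e$.
\end{thm}

\begin{rem}
The proofs use compactness and give no explicit values of $\delta$ and $C$. They take the ordinary inverse theorem on $\F_p^N$ as a black box. For uniformity in $d$ we use the recent proof of the Jamneshan--Tao conjecture by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS}. For fixed $d$, only $N\le 2d$ occurs, and the inverse theorem for groups of bounded rank \cite{CGSr} is enough.
\end{rem}

\subsection{Outline of the proof}
The argument in \cite{SunC} carries the proof of \cite{GTZ} over to the sphere. We parametrize the sphere by polynomial maps instead.

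\textbf{Step 1: from cubes to lines.} We bound $\|f\|_{U^k(V(M))}$ in terms of $\|f\|_{U^k(\cL)}$. When $k\ge d$, most cubes have a nonzero isotropic edge, apart from the two exceptional cases. When $k<d$ we use a $U^2$ inverse theorem on spheres, which we need down to ambient dimension three.

\textbf{Step 2: a nilsequence on a ruling.} A ruling is a polynomial parametrization of a large family of lines of $V(M)$. By the concatenation theorem of Tao and Ziegler \cite{TZ}, the pullback of $f$ to some ruling correlates with a nilsequence of large degree. A change of variables straightens the fibres of the ruling, and this lets us make the nilsequence constant on them.

\textbf{Step 3: removing the poles.} In the original coordinates, this nilsequence may have poles along a hyperplane. They disappear because it is polynomial along the lines of the ruling. This step is related to the extension of weakly polynomial functions by Kazhdan and Ziegler \cite{KZ}, but needs no high rank assumption.

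\textbf{Step 4: degree and periodicity.} The cubes along lines define a filtration, by means of which we lower the degree to $s$. We then make the nilsequence periodic on all of $\Z^d$.

\textbf{Organization of the paper.} Section \ref{s:nil} contains background on nilsequences. Steps 1, 2 and 3 occupy Sections \ref{s:lines}, \ref{s:ruling} and \ref{s:ext}, and Step 4 occupies Sections \ref{s:deg} and \ref{s:per}. Appendix \ref{s:A} states the theorems that we quote. Theorem \ref{sharp} is proved in Appendix \ref{s:B}.

\subsection{Definitions and notations}
Unless stated otherwise, $p$ is large, $M=Q-r$, $V:=V(M)$ and $k:=s+1$. We write $Q(x)=\ip{x,x}$ with $\ip{\cdot,\cdot}$ symmetric and bilinear, and $O(Q)$ is the orthogonal group. A vector $x$ is \emph{isotropic} if $Q(x)=0$. We put $\T=\R/\Z$, $e_p(t)=e^{2\pi it/p}$, $\Delta_hf(x)=f(x+h)\overline{f(x)}$ and $\widehat\beta(\xi)=\E_x\beta(x)e_p(-\xi\cdot x)$. The Legendre symbol is $\chi$. The preimage of $\Omega\subseteq\F_p^d$ in $\Z^d$ is $\tilde\Omega$. Implied constants and the exponents $c>0$ may depend on $k$ and $\e$, but never on $d$ or $p$. Probability measures are compared in total variation.

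We use the following standard facts.
\begin{itemize}
\item[(Q1)] For non-degenerate $Q$ in $n$ variables, $Q=r$ has $p^{n-1}(1+O(1/p))$ solutions if $n\ge3$, or if $n=2$ and $r\ne0$. If $n\ge3$, an affine hyperplane contains at most $2p^{n-2}$ of them.
\item[(Q2)] (Witt) Two linearly independent tuples with the same Gram matrix differ by an element of $O(Q)$. In particular $O(Q)$ is transitive on $V\setminus\{0\}$ and on $\cL$.
\item[(Q3)] A nonzero polynomial of degree at most $D$ vanishes on a proportion at most $D/p$ of $\F_p^n$. Two coprime ones vanish together on a proportion at most $D^2/p^2$.
\item[(G1)] The Gowers inner product of $1$-bounded functions $(f_\omega)_{\omega\in\{0,1\}^k}$ on a finite abelian group has modulus at most $\min_\omega\|f_\omega\|_{U^k}$.
\item[(G2)] If $H$ is a subgroup of $A$, then $\|f\|_{U^k(A)}^{2^k}\le\E_{x\in A}\|f\|_{U^k(x+H)}^{2^k}$.
\item[(G3)] If $\lambda_1,\dots,\lambda_m\in\F_p$ are distinct and $|f_i|\le1$, then $|\E_{x,h\in\F_p^n}\prod_if_i(x+\lambda_ih)|\le\|f_1\|_{U^{m-1}}$.
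\end{itemize}

\section{Background material on nilsequences}\label{s:nil}

\subsection{Filtrations and polynomial sequences}
We refer to \cite{GT,GTZ,HK} for the facts recalled here. In a \emph{nilmanifold} $X=G/\Gamma$, the nilpotent Lie group $G$ is connected and simply connected, and $\Gamma$ is a lattice. A \emph{filtration} $G_\bullet$ of degree at most $s$ is a chain of connected rational subgroups $G=G_0=G_1\supseteq\dots\supseteq G_{s+1}=\{1\}$ with $[G_i,G_j]\subseteq G_{i+j}$. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$.

A Mal'cev basis adapted to $G_\bullet$ gives coordinates on $G$ in which $\Gamma$ is the set of integer points. The coordinates belonging to $G_j/G_{j+1}$ are said to have \emph{level} $j$. The maps $\Z^n\to G$ whose level $j$ coordinates are polynomials of degree at most $j$, for all $j$, form a group $\poly(\Z^n,G_\bullet)$. An element of $\Nil_p^{s;C,1}(\F_p^d)$ is a function $F(g(n)\Gamma)$, where $G_\bullet$ has degree at most $s$, $g\in\poly(\Z^d,G_\bullet)$, and $g(n)\Gamma$ depends only on $n\bmod p$. The number $C$ bounds $\dim G$, the heights of the structure constants of the basis, and the Lipschitz norm of $F$.

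An element of $G$ lies in $G_j\Gamma$ exactly when its coordinates of level below $j$ are integers. Its class in the torus $Z_j:=G_j\Gamma/G_{j+1}\Gamma$ is then given by its level $j$ coordinates modulo $1$. We say that $a\Gamma$ and $b\Gamma$ \emph{agree modulo} $G_j$ if $a^{-1}b\in G_j\Gamma$. Their \emph{difference} is the class of $a^{-1}b$ in $Z_j$.

The Host--Kra group $\HK^m\le G^{\{0,1\}^m}$ is generated by the elements equal to some $a\in G_j$ on a face of codimension $j$ and to $1$ elsewhere. The images of its elements in $X^{\{0,1\}^m}$ are the \emph{cubes} of $X$. Polynomial sequences send parallelepipeds into $\HK^m$. The converse is also known (compare \cite{CSz}), and we include the short proof.

\begin{lem}\label{lift}
If $\phi\colon\Z^n\to X$ sends parallelepipeds to cubes, then $\phi=g\Gamma$ for some $g\in\poly(\Z^n,G_\bullet)$.
\end{lem}
\begin{proof}
Suppose that $g\Gamma$ and $\phi$ agree modulo $G_j$, with difference $\psi\colon\Z^n\to Z_j$. On a $(j+1)$-dimensional parallelepiped, $\psi$ is the image of some $q\in\HK^{j+1}$ with entries in $G_j\Gamma$. Write $q$ as an ordered product of elements supported on the faces $\{\omega'\ge\omega\}$, with values $a_\omega\in G_{|\omega|}$. Each $a_\omega$ is a word in the entries of $q$, so it lies in $G_j\Gamma$. The alternating sum of $\psi$ is, up to sign, the class of $a_{(1,\dots,1)}\in G_{j+1}$, which is zero. So $\psi$ is a polynomial of degree at most $j$. Lift it to a $G_j$-valued $h\in\poly(\Z^n,G_\bullet)$. Then $gh\Gamma$ and $\phi$ agree modulo $G_{j+1}$, and we conclude by induction.
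\end{proof}

\subsection{Periodic orbits}

\begin{conv}\label{ultra}
In this subsection and in Sections \ref{s:ruling}--\ref{s:per}, objects depend on a suppressed index. Limits are taken along a fixed non-principal ultrafilter, along which $p\to\infty$. Assertions are meant for a set of indices in the ultrafilter, and \emph{bounded} means bounded on such a set. Numbers of variables, including $d$, need not be bounded. Nilmanifolds, filtrations, rational subgroups and Lipschitz functions on nilmanifolds do not depend on the index. A sequence of functions with bounded Lipschitz norms is tacitly replaced by its uniform limit.
\end{conv}

A map $g\colon\Z^N\to G$ has \emph{bounded degree} if its coordinates are polynomials of bounded degree. This does not depend on the Mal'cev basis. Such a map is polynomial for the filtration $(G_{\lceil j/D\rceil})_j$ with a suitable bounded $D$. An \emph{orbit} is a map $\Phi\colon\F_p^N\to X$ with $\Phi(n\bmod p)=g(n)\Gamma$ for some $g$ of bounded degree.

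Orbits can be composed with polynomial maps of bounded degree. In studying $F\circ\Phi$ we may assume $\Phi(0)=\Gamma$, after translating $\Phi$ and $F$ by a bounded element of $G$. We also recall that a $p$-periodic polynomial $\Z^N\to\T$ of degree less than $p$ equals a constant plus $P/p$, where $P$ has integer coefficients and the same degree.

The next lemma is a dimension-free form of the periodic factorization theorems in \cite{CSi,SunA}.

\begin{lem}\label{equi}
Let $\Phi$ be an orbit with $\Phi(0)=\Gamma$. There is a connected rational subgroup $H=H(\Phi)$ such that $\Phi$ is an orbit in $H\Gamma/\Gamma\cong H/(H\cap\Gamma)$, and its distribution tends to the Haar measure of this nilmanifold.
\end{lem}
\begin{proof}
We induct on $\dim G$. Write $\Phi=g\Gamma$ with $g(0)=1$, and suppose that $\Phi$ does not equidistribute in $X$. Then $|\E F(\Phi)|\gg1$ for some Lipschitz $F$ of mean zero. Hence $|\E_{\lambda\in\F_p}F(\Phi(\lambda y))|\gg1$ for a proportion $\gg1$ of all $y$. By Theorem \ref{GTthm} and the pigeonhole principle, there is a fixed nontrivial horizontal character $\eta$ with $\|\eta(g(y))\|_{\T}\ll1/p$ for a proportion $\gg1$ of all $y$.

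Modulo $1$ we have $\eta\circ g=P/p$. So $P$ takes a single value modulo $p$ on a proportion $\gg1$ of $\F_p^N$. By (Q3) it is constant modulo $p$, and $\eta\circ g$ is integer valued. Write $\eta=m\eta_0$ with $\eta_0(\Gamma)=\Z$. Then $\eta_0\circ g$ takes values in $\frac1p\Z\cap\frac1m\Z=\Z$. Choose $\gamma\in\Gamma$ with $\eta_0(\gamma)=1$. The map $g\gamma^{-\eta_0\circ g}$ has bounded degree, takes values in $\ker\eta_0$, and defines the same orbit. Apply the induction hypothesis to $\ker\eta_0$.
\end{proof}

We will use two consequences.
\begin{itemize}
\item[(E1)] Let $\theta\colon G\to G'$ be a continuous homomorphism with $\theta(\Gamma)\subseteq\Gamma'$. If $\theta\circ\Phi$ takes values in $H'\Gamma'/\Gamma'$, with $H'$ connected and rational, then $\theta(H(\Phi))\subseteq H'$. Indeed, $H'\Gamma'$ is closed and $H(\Phi)$ is connected.
\item[(E2)] Let $N$ be a connected rational normal subgroup of $G$. Let $F_N$ be the average of $F$ over the fibres of $X\to G/N\Gamma$; it is Lipschitz. Suppose that a measure on a power of $X$ is invariant under the action of $N$ on one coordinate. In the integral of a tensor product, a factor $F$ in that coordinate may then be replaced by $F_N$.
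\end{itemize}

\section{From cubes to lines}\label{s:lines}

This section proves the following estimate.

\begin{prop}\label{control}
Let $k\ge3$ and $d\ge5$, and exclude $k=d\in\{5,6\}$. If $|f|\le1$, then
\[
\|f\|_{U^k(V)}\ll\|f\|_{U^k(\cL)}^c+p^{-c}.
\]
\end{prop}

\subsection{Counting cubes}
A tuple $\bc=(x,h_1,\dots,h_k)$ is a cube in $V$ if and only if
\begin{equation}\label{cube}
Q(x)=r,\qquad 2\ip{x,h_i}+Q(h_i)=0,\qquad\ip{h_i,h_j}=0\quad(i\ne j).
\end{equation}
Let $W(\bc)$ be the span of the isotropic $h_i$. It is orthogonal to $x$ and to all the $h_i$. We call $\bc$ \emph{ruled} if $W(\bc)\ne0$, \emph{generic} if no $h_i$ is isotropic, and \emph{collapsed} otherwise. A collapsed cube has some $h_i=0$. Put
\[
e(d,a):=d-1+\sum_{i=1}^a(d-i).
\]

\begin{lem}\label{count}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] There are $O(p^{e(d,a)})$ non-ruled cubes with exactly $a$ nonzero edges $h_i$, and none if $a>d$. If $k\le d$, there are $\asymp p^{e(d,k)}$ generic cubes.
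\item[(ii)] Let $k\ge d$, $m\in\{1,2\}$ and $d-2m\ge3$. There are $\asymp p^{e(d,d)+m(k-d)+m-1}$ cubes with $\dim W(\bc)=m$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) There are $\asymp\prod_{i\le a}p^{d-i}$ choices of $a\le d$ pairwise orthogonal non-isotropic directions, and $\asymp p^{d-1}$ choices of $x$. By \eqref{cube} these determine the nonzero edges. Such edges exist unless $x$ is orthogonal to one of the directions, which has probability $O(1/p)$.

(ii) Put $n=d-2m$. By (Q1) there are $\asymp p^{mn+m-1}$ totally isotropic subspaces $W$ of dimension $m$. A cube with $W(\bc)=W$ lies in $W^\perp$ and projects to a non-ruled cube in the quadric $Q=r$ of $W^\perp/W$. There are $O(p^{e(n,n)})$ of the latter, each with $p^{m(k+1)}$ lifts. Conversely, take a generic $n$-cube there and append $k-n\ge m$ zero edges. All but a proportion $O(1/p)$ of its lifts have $W(\bc)=W$. Finally, $mn+e(n,n)+m(k+1)=e(d,d)+m(k-d)$.
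\end{proof}

\subsection{The $U^2$ norm on a sphere}\label{s:u2}
In this subsection $S=\{Q=r\}\subseteq\F_p^n$ with $n\ge3$. All functions are $1$-bounded, and $\approx$ means equality up to $O(1/p)$.

If $Q(h)\notin\{0,4r\}$, then $S\cap(S-h)$ is a translate of a sphere of nonzero radius in $h^\perp$. By (Q1), the probability measures on $\F_p^n$ proportional to $|S\cap(S-h)|$ and to $|S\cap(S-h)|^2$ are therefore within $O(1/p)$ of uniform. Moreover $|\Box_2(S)|=p^{3n-4}(1+O(1/p))$, and all but a proportion $O(1/p)$ of the $2$-cubes are generic. Let $\E^*_h$ be the average with respect to the second measure. Put
\[
\rho_{F,G}(h):=\E_{x\in S\cap(S-h)}F(x+h)\overline{G(x)},\qquad\rho_F:=\rho_{F,F},
\]
where an empty average is zero. Then
\begin{equation}\label{rho}
\E_h\rho_{F,G}(h)\beta(h)\approx\E_{x,y\in S}F(x)\overline{G(y)}\beta(x-y).
\end{equation}
Exchanging the two edges of a $2$-cube gives the exact identity
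\begin{equation}\label{swap}
I(F,G):=\E^*_h|\rho_{F,G}(h)|^2=\E^*_h\rho_F(h)\overline{\rho_G(h)}.
\end{equation}
So $I$ is a nonnegative Hermitian form in each argument, $I(F,G)^2\le I(F,F)$, and $I(F,F)=\|F\|_{U^2(S)}^4$.

\begin{lem}\label{fourier}
Suppose that $n\ge4$ or $r\ne0$. Then $|\E_h\rho_F(h)\beta(h)|^8\le\|\widehat\beta\|_\infty+O(p^{-c})$.
\end{lem}
\begin{proof}
For $x,z\in S$ put $\beta_z(x)=\beta(x-z)$. Let $G=\E_{z\in S}\overline{F(z)}\beta_z$ and $\alpha=|\E_SFG|$. By \eqref{rho} it suffices to bound $\alpha^8$, and
\[
\alpha^2\le\E_S|G|^2\approx\E_h\rho_{\overline G,F}(h)\beta(h).
\]
Hence $\alpha^8\le I(\overline G,F)^2+O(1/p)\le I(G,G)+O(1/p)$. Put $\kappa=\E_{z\in S}\rho_{\beta_z}$. By convexity, \eqref{swap} and \eqref{rho},
\[
I(G,G)\le\E_{z,z'}I(\beta_z,\beta_{z'})\approx\E_h|\kappa(h)|^2
\approx\E_{u,v\in\F_p^n}\nu(u,v)\beta(u)\overline{\beta(v)\kappa(u-v)},
\]
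where $\nu(u,v):=p^{3-n}|\{z:z,z+u,z+v\in S\}|$ has mean $\approx1$. If $\nu$ is replaced by $1$, the last average is at most $\|\widehat\beta\|_\infty$ by Parseval. It remains to justify this replacement.

Let $D$ be the determinant of $Q$, and put
\[
J:=Q(u)Q(v)-\ip{u,v}^2,\qquad\Theta:=4rJ-Q(u)Q(v)Q(u-v).
\]
By (Q3), $J\Theta\ne0$ for all but a proportion $O(1/p)$ of the pairs $(u,v)$. For such a pair, the component of $z$ in the span of $u,v$ is determined. The orthogonal component $z'$ is subject only to $Q(z')=\Theta/4J$. So $\nu\approx1$ if $n\ge4$, and $\nu=1+\chi(D\Theta)$ if $n=3$. We claim that for $n=3$ and all $1$-bounded $b_1,b_2,b_3$,
\begin{equation}\label{box}
\E_{u,v}b_1(u)b_2(v)b_3(u-v)\chi(\Theta(u,v))\ll p^{-1/16}.
\end{equation}
Granting this, a comparison of means shows in every dimension that the pairs with $J\Theta=0$ have $\nu$-mass $O(p^{-c})$, and the lemma follows.

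We first check that $\Theta$ is absolutely irreducible. Its homogeneous parts are $\Theta_4=4rJ\ne0$ and $\Theta_6$. They are coprime, and $\Theta_6$ is squarefree. So $\Theta$ has no nonconstant homogeneous factor. Any other factorization has the shape $(A+A')(B+B')$, where each bracket is a sum of forms of consecutive degrees. Then $AB'+A'B=0$, so $\Theta_4\Theta_6=-(AB')^2$, which is impossible.

Now write $u=x-z$ and $v=y-z$ with $x,y,z\in\F_p^3$. Three applications of Cauchy--Schwarz bound the eighth power of \eqref{box} by the average of $\chi(\Pi)$, where
\[
\Pi=\prod_{i,j,l\in\{0,1\}}\Theta(x_i-z_l,y_j-z_l).
\]
The eight irreducible factors involve different sets of variables, so $\Pi$ is squarefree. The Lang--Weil estimate \cite{LW} for the absolutely irreducible hypersurface $t^2=\Pi$ gives $\E\chi(\Pi)\ll p^{-1/2}$.
\end{proof}

\begin{coro}\label{u2}
Suppose that $n\ge4$ or $r\ne0$. Then
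\begin{enumerate}
\item[(i)] $\|F\|_{U^2(S)}\ll\max_\xi|\E_{x\in S}F(x)e_p(\xi\cdot x)|^c+p^{-c}$;
\item[(ii)] $\bigl|\E_h|\rho_F(h)|^2w(h)\bigr|\ll\|\widehat w\|_\infty^c+p^{-c}$ for every $1$-bounded $w$.
\end{enumerate}
\end{coro}
\begin{proof}
For (i), take $\beta=\overline{\rho_F}$ and compute $\widehat\beta$ by \eqref{rho}. For (ii), apply the lemma to the modulations of $\overline w$. This bounds the Fourier coefficients of $\overline{\rho_F}\,w$. Then apply it to $\beta=\overline{\rho_F}\,w$.
\end{proof}

\subsection{The proof of Proposition \ref{control}}
By Lemma \ref{count}, collapsed cubes form a proportion $O(1/p)$ of $\Box_k(V)$ if $k<d$. The same holds for all non-ruled cubes if $k>d$ (take $m=1$), or if $k=d\ge7$ (take $m=2$). So it suffices to bound the average of $f(\bc)$ over ruled cubes and, when $k<d$, over generic cubes.

\textbf{Ruled cubes.} Let $W=W(\bc)\ne0$. Every element of $\bc+W^{k+1}$ is a cube, and all but a proportion $O(1/p)$ of them have the same $W$. By (G1) and (G2), the average of $f$ over these cubes has modulus at most
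\[
\Bigl(\E_{\ell\subseteq x+W}\|f\|_{U^k(\ell)}^{2^k}\Bigr)^{1/2^k}+O(1/p).
\]
A random line in $x+W$ contains $0$ with probability at most $1/p$, unless $\dim W=1$ and $x\in W$. In that case the whole cube lies in $W$, by \eqref{cube}. There are at most $p^{k+1}$ such cubes for a given $W$, out of $\gg p^{d-3}p^{k+1}$, so they are negligible.

The distribution of the line $\ell$ is $O(Q)$-invariant. It is therefore within $O(1/p)$ of the uniform measure on $\cL$. By H\"older's inequality, the average over ruled cubes is at most $\|f\|_{U^k(\cL)}+O(p^{-c})$.

\textbf{Generic cubes.} Let $k<d$, put $n=d-k+2\ge3$, and let $\Lambda$ be the average of $f(\bc)$ over generic cubes. Let $\bh=(h_1,\dots,h_{k-2})$ range over tuples of pairwise orthogonal non-isotropic vectors. The set $V^\bh:=\{x:(x,\bh)\in\Box_{k-2}(V)\}$ is a translate of the sphere
\[
\{y\in\bh^\perp:Q(y)=r_\bh\},\qquad r_\bh:=r-\tfrac14\textstyle\sum_iQ(h_i),
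\]
in the $n$-dimensional space $\bh^\perp$. We have $r_\bh\ne0$ with probability $1-O(1/p)$. By the counts in Section \ref{s:u2},
\begin{equation}\label{fub}
\Lambda=\E_\bh\|\Delta_\bh f\|_{U^2(V^\bh)}^4+O(1/p),\qquad\Delta_\bh:=\Delta_{h_1}\cdots\Delta_{h_{k-2}}.
\end{equation}
Let $\mathcal H$ be the set of $\bh$ such that $r_\bh\ne0$ and $V^\bh$ contains a line. We claim that
\begin{equation}\label{half}
|\Lambda|\le2\,\E_\bh1_{\mathcal H}(\bh)\|\Delta_\bh f\|_{U^2(V^\bh)}^4+O(p^{-c}).
\end{equation}
If $n\ge4$, every $\bh$ with $r_\bh\ne0$ lies in $\mathcal H$, since the tangent spaces have dimension at least $3$.

Suppose that $n=3$, so that $k=d-1\ge4$. With $D=\det Q$, put $\varepsilon(\bh)=\chi(-Dr_\bh\prod_iQ(h_i))$. The tangent planes of $V^\bh$ are hyperbolic exactly when $\varepsilon(\bh)=1$, so this condition defines $\mathcal H$. It suffices to show that the average of $\varepsilon(\bh)f(\bc)$ over generic cubes is $O(p^{-c})$.

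To see this, condition on $\bh'=(h_2,\dots,h_{k-1})$ in place of $\bh$. Up to $O(1/p)$, the conditional average is $\pm\E_{h_1\in\bh'^\perp}|\rho_F(h_1)|^2w(h_1)$, where $F=\Delta_{\bh'}f$ on $V^{\bh'}$ and
\[
w(h)=\chi\bigl(Q(h)(b-Q(h))\bigr),\qquad b=4r-\sum_{i=2}^{k-2}Q(h_i).
\]
As $k\ge4$, both $b$ and $r_{\bh'}$ are nonzero with probability $1-O(1/p)$. The function $t\mapsto\chi(t(b-t))$ then has mean $O(1/p)$. Expanding it in characters and evaluating Gauss sums gives $\|\widehat w\|_\infty\ll1/p$. Corollary \ref{u2}(ii) now yields \eqref{half}.

For $\bh\in\mathcal H$ the lines of $V^\bh$ cover it evenly, by (Q2). So the correlation of a function $F$ with any character on $V^\bh$ is at most $\E_{\ell\subseteq V^\bh}\|F\|_{U^2(\ell)}$. Corollary \ref{u2}(i) and \eqref{half} give
\[
|\Lambda|\ll\Bigl(\E_\bh1_{\mathcal H}(\bh)\,\E_{\ell\subseteq V^\bh}\|\Delta_\bh f\|^4_{U^2(\ell)}\Bigr)^c+p^{-c}.
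\]

Fix the values $Q(h_i)$. The corresponding tuples $\bh$ form one $O(Q)$-orbit. If this orbit lies in $\mathcal H$, the average over it is the uniform average over all $(x,\bh,u)$ such that $x\in V^\bh$ and $u\neq0$ is isotropic and orthogonal to $x$ and $\bh$. This set is invariant under $(x,h_i)\mapsto(x+a_0u,h_i+a_iu)$. So the average equals
\[
\E_{x,\bh,u}\,\E_{a_0,\dots,a_k\in\F_p}\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}f\Bigl(x+\sum_{i\le k-2}\omega_ih_i+\Bigl(a_0+\sum_{i\le k}\omega_ia_i\Bigr)u\Bigr).
\]
By (G1) this is at most $\E\|f\|_{U^k(x+\F_pu)}$. The line $x+\F_pu$ misses $0$, because $\ip{x,h_1}\ne0$. It is thus uniformly distributed in $\cL$, and the average is at most $\|f\|_{U^k(\cL)}$. \qed

\section{A nilsequence on a ruling}\label{s:ruling}

From now on $d\ge5$, $k\ge2$, and Convention \ref{ultra} is in force.

\subsection{Rulings}
\emph{Hyperbolic coordinates} are a linear identification $\F_p^d=\F_p^2\times Y$ under which $Q(x_1,x_2,x')=x_1x_2+Q'(x')$. In such coordinates we put $U:=\{x\in V:x_1\ne0\}$ and $S:=\{y\in Y:Q'(y)=r\}$. The set $U$ contains all but a proportion $O(1/p)$ of $V$.

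The \emph{Eichler transformations}
\[
T_1(v)(x_1,x_2,x'):=\bigl(x_1,\ x_2-2\ip{x',v}-x_1Q'(v),\ x'+x_1v\bigr)
\]
define a homomorphism $T_1\colon Y\to O(Q)$. They act transitively on the points of $V$ with a given $x_1\ne0$. Define $T_2$ by exchanging the roles of $x_1$ and $x_2$. If $e$ is the isotropic vector with $\ip{x,e}=x_1$, then
\begin{equation}\label{eichler}
T_1(v)x=x+\ip{x,e}v-\ip{x,v}e-\tfrac12Q(v)\ip{x,e}e .
\end{equation}
This formula makes sense for $v\in e^\perp/\F_pe$. So up to a linear change of $v$, the map $T_1$ depends only on the line $\F_pe$.

\begin{defn}[Ruling]
Fix hyperbolic coordinates and an $\F_p$-vector space $Z$. Let $y\colon Z\to S\setminus\{0\}$ be a polynomial map of bounded degree whose image has $\gg p^{d-3}$ elements. The associated \emph{ruling} is the map $\pi\colon B:=\F_p\times Y\times Z\to V$ given by
\begin{equation}\label{pi}
\pi(t,v,z):=\bigl(t,\ -2\ip{y(z),v}-tQ'(v),\ y(z)+tv\bigr).
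\end{equation}
An orbit $\Phi$ on $B$ \emph{descends} if $\Phi=\phi\circ\pi$ on $\{t\ne0\}$ for some map $\phi$ on $U$.
\end{defn}

For fixed $(v,z)$, the map $t\mapsto\pi(t,v,z)$ is an affine parametrization of a line in $\cL$. For fixed $z$, the map $(t,v)\mapsto\pi(t,v,z)$ is a bijection from $\{t\ne0\}$ to $U$.

Rulings exist. Since $\dim Y\ge3$, there are hyperbolic coordinates $Y=\F_p^2\times Y'$ with $Q'=y_1y_2+Q''$ and $\dim Y'\ge1$. Let $T_1',T_2'$ be their Eichler transformations, and put
\begin{equation}\label{sigma}
\Sigma(z):=T_1'(z_1)T_2'(z_2)\in O(Q'),\qquad z=(z_1,z_2)\in Z:=Y'\times Y'.
\end{equation}
The image of $z\mapsto\Sigma(z)(r,1,0)$ contains every point of $S$ whose first coordinate is a nonzero value of $r-Q''$. So it has at least $\frac{p-1}{2}p^{d-4}$ elements.

\subsection{Concatenation}

\begin{prop}\label{corr}
If $|f|\le1$ and $\|f\|_{U^k(\cL)}\ge\e$, then there are a ruling $\pi$, an orbit $\Phi$ on $B$ and a $1$-bounded Lipschitz $F$ with $|\E_Bf(\pi)F(\Phi)|\gg_{k,\e}1$.
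\end{prop}
\begin{proof}
We use the seminorms $\|\cdot\|_{U^k_H}$ of Theorem \ref{TZthm}. All implied constants depend only on $k$ and $\e$.

\textbf{Step 1: one Eichler group.} Fix hyperbolic coordinates. Let $Y$ act on $O(Q)\times(V\setminus\{0\})$ through $T_1$ on the second factor, and put $f_1(A,x)=f(Ax)$. Let $b\in Y$ be nonzero and isotropic. For $x\in U$ and random $A$, the map $t\mapsto AT_1(tb)x$ is an affine parametrization of a uniformly random line in $\cL$. Thus $\|f_1\|_{U^k_{\F_pb}}\gg1$.

Let $b,b'$ be independent random nonzero isotropic vectors. Theorem \ref{TZthm} and (G2) give
\[
\E_{b,b'}\|f_1\|_{U^{2k-1}_{\F_p(b+b')}}\ge\E_{b,b'}\|f_1\|_{U^{2k-1}_{\F_pb+\F_pb'}}\gg1.
\]
The value $Q'(b+b')=2\ip{b,b'}$ is zero with probability $O(1/p)$ and is otherwise uniform in $\F_p^\times$. By (Q1) and (Q2), the vector $h=b+b'$ is within $O(1/p)$ of uniform on $Y$. Hence
\[
\Bigl|\E_{A,x}\,\E_{a\in\F_p^{2k-1}}\,\E_{v,h\in Y}\prod_{\omega}\mathcal C^{|\omega|}f\bigl(AT_1(v+(\omega\cdot a)h)x\bigr)\Bigr|\gg1.
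\]
The numbers $\omega\cdot a$ are distinct for all but a proportion $O(1/p)$ of the $a$. By (G3), $\|f_1\|_{U^K_Y}\gg1$ with $K=2^{2k-1}-1$.

\textbf{Step 2: two Eichler groups.} Let $Y^m$ act on $O(Q)^m\times(V\setminus\{0\})$ by $A_i\mapsto A_iT_1(v_i)$, and consider the function $f(A_1\cdots A_mx)$. Its $U^K$ seminorm along each of the $m$ factors $Y$ equals $\|f_1\|_{U_Y^K}$. Apply Theorem \ref{TZthm}, with $m$ so large that the terms $i=j$ can be discarded. All the terms $i\ne j$ are equal, and we obtain
\[
\E_{A,A',x}\bigl\|(v,w)\mapsto f(AT_1(v)A'T_1(w)x)\bigr\|_{U^{2K-1}(Y^2)}\gg1.
\]
With probability $1-O(1/p)$ we have $\ip{x,e}\ne0$ and $\ip{e,A'e}\ne0$. Fix such $A,A',x$ for which the norm is $\gg1$.

Pass to hyperbolic coordinates in which $x_1$ and $x_2$ are proportional to $\ip{\cdot,Ae}$ and $\ip{\cdot,AA'e}$, and in which $AA'x$ has $x_2=1$. By \eqref{eichler}, after invertible affine changes of $v$ and $w$, our function becomes
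\[
f_2(v,w):=f\bigl(T_1(v)T_2(w)(r,1,0)\bigr)=f\bigl(T_1(v)(r-Q'(w),1,w)\bigr).
\]
Theorem \ref{CGSthm} gives an orbit $\Phi_0$ on $Y^2$ and a $1$-bounded $F$ with $|\E f_2F(\Phi_0)|\gg1$.

\textbf{Step 3: substitution.} For $R\in O(Q')$ and $\Sigma$ as in \eqref{sigma}, put
\[
y(z)=R\Sigma(z)(r,1,0),\qquad b(z)=R\Sigma(z)(-1,0,0).
\]
The vector $y(z)+tb(z)$ is nonzero, and $Q'(y(z)+tb(z))=r-t$. For random $R$ and $(t,v,z)\in B$, the pair $(v-b(z),\,y(z)+tb(z))$ is therefore within $O(1/p)$ of uniform on $Y^2$. Fix $R$ for which the correlation survives this substitution, and let $\Phi$ be the pullback of $\Phi_0$.

The point $T_1(v-b(z))(t,1,y(z)+tb(z))$ of $V$ has $x_1=t$ and $x'=y(z)+tv$. So it equals $\pi(t,v,z)$ when $t\ne0$, and the proposition follows.
\end{proof}

\subsection{Averaging over the fibres}
The normal subgroup in the next proof plays the role of a generic orbit closure, as in Leibman \cite{Lei}.

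\begin{prop}\label{descend}
In Proposition \ref{corr} we may require that $\Phi$ descends.
\end{prop}
\begin{proof}
By Lemma \ref{equi} we may assume that $\Phi(0)=\Gamma$ and $H(\Phi)=G$. The quotient $\kappa(t,z):=(y(tz)-y(0))/t$ is a polynomial map, with $\kappa(0,0)=0$. The substitution
\[
(t,v,z)\mapsto(t,\ v-\kappa(t,z),\ tz)
\]
is a bijection on $\{t\ne0\}$. For fixed $t\ne0$ and $v$, it parametrizes the fibre of $\pi$ over $\pi(t,v,0)$. Let $\Phi'$ be the pullback of $\Phi$ under it. Then $\Phi'$ is an orbit with $\Phi'(0)=\Gamma$ and $H(\Phi')=G$.

Let $H\le G^2$ be the group of the orbit $(\Phi'(t,v,z),\Phi'(t,v,z'))$. By (E1), applied with $z=z'$, it contains the diagonal. So $N:=\{a:(1,a)\in H\}$ is a connected rational normal subgroup, and $H=\{(a,an):a\in G,\ n\in N\}$. The orbit lies in $H\Gamma^2/\Gamma^2$, so the image of $\Phi'$ in $G/N\Gamma$ is independent of $z$. That is, the image of $\Phi$ in $G/N\Gamma$ descends. Finally, by (E2),
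\[
\lim\E_{t,v}\bigl|\E_z(F-F_N)(\Phi'(t,v,z))\bigr|^2=\int_{H\Gamma^2/\Gamma^2}(F-F_N)\otimes\overline{(F-F_N)}=0 .
\]
Since $f\circ\pi$ is constant on the fibres, we may replace $F$ by $F_N$.
\end{proof}

\section{Removing the poles}\label{s:ext}

\begin{defn}[Spherical orbit]
A \emph{spherical orbit} is a map $\phi\colon V\to X$ such that $\phi(n\bmod p)=g(n)\Gamma$ for all $n\in\tilde V$, where $g\colon\Z^d\to G$ has bounded degree. It is \emph{adapted} to $G_\bullet$ if we can take $g\in\poly(\Z^d,G_\bullet)$. For Lipschitz $F$, we call $F\circ\phi$ a \emph{spherical nilsequence}.
\end{defn}

These are the partially periodic sequences of \cite{SunA,SunC}. The notion is invariant under linear changes of coordinates over $\F_p$.

Fix a ruling. Lift $Q'$, $r$ and $y$ to polynomials with integer coefficients, so that $M$ and \eqref{pi} make sense over $\Z$. For integer arguments and $u\in\Z^d$, put
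\[
\tilde\pi(t,v,z,u):=\pi(t,v,z)+pu .
\]
This map takes values in $\tilde V$, sends $\{p\nmid t\}$ onto $\tilde U$, and is affine in $(t,u)$. We repeatedly use that a $\T$-valued polynomial of bounded degree in $t$ which vanishes for $p\nmid t$ vanishes identically.

\begin{lem}\label{zero}
A polynomial $\Z^d\to\T$ of bounded degree that vanishes on $\tilde U$ vanishes on $\tilde V$.
\end{lem}
\begin{proof}
If it vanishes above all but one of the points of an affine line in $\F_p^d$, it vanishes above the last point too. A point $(0,x_2,y)\in V$ with $y\ne0$ lies on the line $(t,\,x_2-tQ'(v),\,y+tv)$, where $-2\ip{y,v}=x_2$. The other points of this line are in $U$. If $(0,x_2,0)\in V$, then $r=0$, and this point lies on the line $(0,x_2,ty)$ for any nonzero $y\in S$.
\end{proof}

\begin{lem}\label{abel}
Let $j\ge0$ be bounded and let $\psi\colon\tilde U\to\T$. Suppose that $\psi\circ\tilde\pi$ agrees on $\{p\nmid t\}$ with a $\T$-valued polynomial $\Psi$ of bounded degree, which has total degree at most $j$ in $(t,u)$.
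\begin{enumerate}
\item[(i)] The function $\psi$ agrees modulo $1$ with a real polynomial on $\Z^d$ of degree at most $j$.
\item[(ii)] If $\psi$ is $p$-periodic, this polynomial can be taken to be a constant plus $A/p$, where $A$ has integer coefficients.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Step 1: the case $p\Psi=0$.} We regard $\psi$ as $\F_p$-valued and $\Psi$ as a polynomial over $\F_p$. In particular $\Psi$ is $p$-periodic in every variable. Adding $p(\dot t,\dot v)$ to $(t,v)$ adds $p\,d\pi(\dot t,\dot v)$ to $\tilde\pi$ modulo $p^2$, where $d\pi$ is the derivative in $(t,v)$. For $t\ne0$ in $\F_p$, this derivative has rank $d-1$. Its image is therefore the tangent hyperplane $x^\perp$ at $x=\pi(t,v,z)$. Thus
\[
\psi(n+pu)=\psi(n)\qquad\text{whenever }n\in\tilde U\text{ and }\ip{n,u}\equiv0\bmod p.
\]
Put $\zeta(n):=M(n)/p\bmod p$, so that $\zeta(n+pu)=\zeta(n)+2\ip{n,u}$. Since $\Psi$ has degree at most $j$ in $u$, we conclude that
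\[
\psi(n)=\sum_{i=0}^j\psi_i(n\bmod p)\,\zeta(n)^i
\]
for some functions $\psi_i\colon U\to\F_p$. Suppose that $\psi\neq0$, and let $i$ be the largest index with $\psi_i\ne0$.

\textbf{Claim.} We have $2i\le j$, and $\psi_i$ is the restriction of a polynomial $A$ of degree at most $j-2i$.

For $t\ne0$, the part of $\Psi$ that is homogeneous of degree $i$ in $u$ equals
\begin{equation}\label{top}
\psi_i(x)\,(2\ip{x,u})^i,\qquad x=\pi(t,v,z).
\end{equation}
So \eqref{top} is a polynomial of bounded degree in $(t,v,z,u)$, of degree at most $j-i$ in $t$. Take $u=e$, $z=0$ and $v=(x'-y(0))/x_1$. This shows that $\psi_i(x)=A(x)/x_1^m$ on $U$, with $m$ and $\deg A$ bounded.

Consider a line $\ell(t)=\pi(t,v,z)$. Since it misses $0$, we can choose $u$ with $2\ip{\ell(t),u}=1$ for all $t$, and another $u$ with $2\ip{\ell(t),u}=t$. By \eqref{top}, $\psi_i(\ell(t))$ agrees for $t\ne0$ with a polynomial $q$, and $\deg(t^iq)\le j-i$. Hence, as polynomials in $t$,
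\begin{equation}\label{online}
A(\ell(t))=t^mq(t),\qquad\deg q\le j-2i .
\end{equation}

Suppose that $m>0$. Setting $t=0$ and varying $v$, we find that $A(0,x_2,y(z))=0$ for all $x_2$ and $z$. So $A(0,x_2,x')$ has $\gg p^{d-2}$ zeros in common with the irreducible polynomial $Q'(x')-r$. By (Q3) it is divisible by $Q'-r$. After subtracting a multiple of $M$, the polynomial $A$ is divisible by $x_1$, and we can lower $m$ without raising $\deg A$. So we may assume that $m=0$.

Suppose next that $\deg A>j-2i$. By \eqref{online}, the leading form of $A$ vanishes at all the directions $(1,-Q'(v),v)$, and hence on most of the cone $Q=0$. By (Q3) it is divisible by $Q$. We can then lower $\deg A$ by subtracting a multiple of $M$. Since $\psi_i\neq0$, this process ends with $0\le\deg A\le j-2i$, which proves the claim.

Lift $A$ to an integer polynomial. The real polynomial $AM^i/p^{i+1}$ has degree at most $j$. Subtracting it from $\psi$ preserves the hypotheses and lowers $i$. This proves (i) when $p\Psi=0$.

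\textbf{Step 2: the general case.} On a coset $n_0+p\Z^d\subseteq\tilde U$, the function $\psi$ agrees with a real polynomial of degree at most $j$. After subtracting this polynomial, $\Psi$ vanishes on a coset of $p\Z^N$, where $N$ is its number of variables.

If $\Psi$ has degree $D\ge1$, its $D$-th derivative is multi-additive, and so is killed by $p^D$. Thus $p^D\Psi$ has smaller degree. Iterating, $p^a\Psi=0$ for some bounded $a\geq1$. By Step 1, $p^{a-1}\psi$ agrees with a real polynomial $P$ of degree at most $j$. Subtracting $P/p^{a-1}$ from $\psi$ lowers $a$. This proves (i).

In (ii), $\Psi$ is $p$-periodic. So after subtracting a constant we have $p\Psi=0$, and only $i=0$ occurs in Step 1.
\end{proof}

\begin{prop}\label{ext}
Let $\Phi\colon B\to G/\Gamma$ be an orbit that descends to $\phi\colon U\to G/\Gamma$. Let $G_\bullet$ be a filtration such that, for every $(v,z)$, we have $\Phi(\cdot,v,z)=h_{v,z}\Gamma$ with $h_{v,z}\in\poly(\Z,G_\bullet)$. Then $\phi$ extends to a spherical orbit adapted to $G_\bullet$.
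\end{prop}
\begin{proof}
Write $\Phi=h\Gamma$ with $h$ of bounded degree. Suppose that $g\in\poly(\Z^d,G_\bullet)$ and that $g\Gamma$ agrees with $\phi$ modulo $G_j$ on $\tilde U$. For $j=1$ this holds with $g=1$. Let $\psi\colon\tilde U\to Z_j$ be the difference.

On $\{p\nmid t\}$, the function $\psi\circ\tilde\pi$ is given by the level $j$ coordinates of $g(\tilde\pi)^{-1}h$, which are polynomials of bounded degree. For fixed $(v,z)$ it is also given by the level $j$ coordinates of $g(\tilde\pi)^{-1}h_{v,z}$, which have degree at most $j$ in $(t,u)$. So Lemma \ref{abel}(i) applies to each coordinate of $\psi$. Multiplying $g$ by the resulting $G_j$-valued polynomial, we get agreement modulo $G_{j+1}$.

Eventually $g\Gamma=\phi$ on $\tilde U$. For each $u\in\Z^d$, the coordinates of $g(n)^{-1}g(n+pu)$ are then integers on $\tilde U$. By Lemma \ref{zero} they are integers on $\tilde V$, so $g$ defines a spherical orbit.
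\end{proof}

Every orbit is polynomial for some filtration. So Propositions \ref{corr}, \ref{descend} and \ref{ext} combine to give the following.

\begin{coro}\label{weak}
If $|f|\le1$ and $\|f\|_{U^k(\cL)}\ge\e$, then $|\E_Vf\overline\psi|\gg_{k,\e}1$ for some $1$-bounded spherical nilsequence $\psi$.
\end{coro}

\section{Lowering the degree}\label{s:deg}

\begin{prop}\label{deg}
In Corollary \ref{weak} we may take $\psi=F\circ\phi$, where $\phi$ is adapted to a filtration of degree at most $s=k-1$.
\end{prop}
\begin{proof}
\textbf{Step 1: a decomposition.} Let $\alpha>0$ be small in terms of $k$ and $\e$. There is a $1$-bounded spherical nilsequence $f_1$ such that
\begin{equation}\label{reg}
\lim|\E_V(f-f_1)\overline\psi|\le\alpha\quad\text{for all $1$-bounded spherical nilsequences }\psi.
\end{equation}
Indeed, start with $f_1=0$. If $\psi$ violates \eqref{reg}, multiply it by a unimodular constant to make the limit of the average positive. Then replace $f_1$ by the pointwise projection of $f_1+\alpha\psi$ to the unit disc. This is a spherical nilsequence on a product nilmanifold, and $\lim\E_V|f-f_1|^2$ drops by at least $\alpha^2$. So the process stops.

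For small $\alpha$, Corollary \ref{weak} applied to $(f-f_1)/2$ gives $\|f-f_1\|_{U^k(\cL)}\le\e/2$. Hence $\|f_1\|_{U^k(\cL)}\ge\e/2$. Composing a fixed ruling with a random element of $O(Q)$, we find a ruling $\pi$ with
\begin{equation}\label{big}
\E_{v,z}\|f_1(\pi(\cdot,v,z))\|_{U^k(\F_p)}^{2^k}\ge\e_1:=(\e/2)^{2^k}.
\end{equation}
Write $f_1\circ\pi=F\circ\Phi$, where $\Phi$ is an orbit on $B$ that descends. By Lemma \ref{equi} we may assume that $\Phi(0)=\Gamma$ and $H(\Phi)=G$.

\textbf{Step 2: a filtration.} For $m\geq 0$, let $H^m\le G^{\{0,1\}^m}$ be the group of the orbit
\[
\Phi^m(t,v,z,a):=\bigl(\Phi(t+\omega\cdot a,v,z)\bigr)_{\omega\in\{0,1\}^m},\qquad a\in\F_p^m.
\]
Let $\theta\colon\{0,1\}^{l}\to\{0,1\}^m$ be the restriction of an affine map. Composition with $\theta$ sends values of $\Phi^m$ to values of $\Phi^l$. By (E1) it sends $H^m$ into $H^l$.

We recover a filtration from these groups in the usual way (compare \cite{HK}). Let $G_j$ be the set of $a\in G$ such that the element equal to $a$ at $(1,\dots,1)$ and to $1$ elsewhere lies in $H^j$. It is a connected rational subgroup, and $G_0=G$. Restriction to a facet shows that $G_{j+1}\subseteq G_j$. Composition with projections and reflections shows that $H^m$ contains the element equal to $a\in G_j$ on any face of codimension $j$ and to $1$ elsewhere. Taking commutators of two such elements gives $[G_i,G_j]\subseteq G_{i+j}$. In particular each $G_j$ is normal.

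These face elements generate $H^m$. To see this, let $q\in H^m$, and choose $\omega$ with $q_\omega\ne1$ and $|\omega|$ minimal. Restriction to the face $\{\omega'\le\omega\}$ shows that $q_\omega\in G_{|\omega|}$. Multiply $q$ by $q_\omega^{-1}$ on the face $\{\omega'\ge\omega\}$, and repeat.

Next we show that $G_1=G$. Otherwise there is a nontrivial horizontal character $\eta$ that vanishes on $G_1$. By the description of $H^1$, the function $\eta\circ\Phi\bmod1$ is independent of $t$. Lemma \ref{abel} with $j=0$ shows that it is constant, which contradicts $H(\Phi)=G$.

So the images of the $G_j$ form a filtration of degree at most $k-1$ on $G/G_k$. The image of $\Phi$ in $G/G_k\Gamma$ sends parallelepipeds in the $t$ direction to cubes. By Lemma \ref{lift} and Proposition \ref{ext}, it equals $\phi\circ\pi$ on $\{t\neq0\}$, for a spherical orbit $\phi$ adapted to this filtration.

\textbf{Step 3: the correlation.} Put $F'=F_{G_k}$. The left side of \eqref{big} tends to the integral of $\bigotimes_\omega\mathcal C^{|\omega|}F$ over the nilmanifold of $H^k$. By (E2) we may replace the factor at $(1,\dots,1)$ by $F'$. The marginal at that vertex is the Haar measure of $G/\Gamma$, so $\int|F'|\ge\e_1$. Therefore
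\[
\lim\E_Vf_1\overline{F'(\phi)}=\int F\,\overline{F'}=\int|F'|^2\ge\e_1^2 .
\]
If $\alpha\le\e_1^2/2$, then \eqref{reg} gives $\lim|\E_Vf\,\overline{F'(\phi)}|\ge\e_1^2/2$.
\end{proof}

\section{Periodicity and completion of the proof}\label{s:per}

A spherical orbit is periodic only on $\tilde V$. In bounded dimension, a construction of Manners removes this defect. In large dimension we extend the orbit itself.

\begin{prop}\label{periodic}
Suppose that $d\to\infty$, and let $\phi$ be a spherical orbit adapted to $G_\bullet$. Then there is $g^*\in\poly(\Z^d,G_\bullet)$ such that $g^*\Gamma$ is $p$-periodic on $\Z^d$ and equals $\phi$ on $\tilde V$.
\end{prop}
\begin{proof}
Let $P=(P_1,\dots,P_m)$ be a bounded list of forms of bounded positive degree on $\F_p^d$. Call $P$ \emph{regular} if the least rank of a nontrivial linear combination of $Q,P_1,\dots,P_m$ tends to infinity. Rank is defined in Theorem \ref{KZthm}.

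Any bounded list of polynomials of bounded degree lies in $\F_p[Q,P]$ for some regular $P$. This is the usual regularization. Start with the homogeneous components. If some nontrivial combination has bounded rank, then its terms of highest degree add up to a polynomial in boundedly many forms of lower degree. These terms involve some $P_i$, because $Q$ has rank at least $d/2$. Replace that $P_i$ by the forms of lower degree. The numbers of forms of each degree decrease lexicographically, so the process stops.

For regular $P$, Theorem \ref{KZthm} gives an affine map $\sigma\colon\F_p^m\to\F_p^d$ with $Q\circ\sigma=r$ and $P\circ\sigma=\mathrm{id}$. Put $\phi^*:=\phi\circ\sigma\circ P$, which is an orbit on $\F_p^d$.

We show by induction on $j$ that, for a suitable regular $P$, the image of $\phi$ in $G/G_j\Gamma$ is a function of $P$ on $V$. This is trivial for $j=1$. If it holds for $j$, then $\phi$ and $\phi^*$ agree modulo $G_j$ on $V$. On $\tilde V$, each coordinate of their difference is $p$-periodic and is given by a real polynomial of bounded degree. By Lemma \ref{abel}(ii), applied with any ruling, and Lemma \ref{zero}, it is a constant plus $A/p$, with $A$ of bounded degree. Add these polynomials $A$ to the list and regularize. This completes the induction.

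In the end $\phi$ is a function of $P$, so $\phi^*=\phi$ on $V$. Let $G_\bullet$ have degree at most $s$, and let $L\colon\F_p^{l}\to\F_p^d$ be affine with $l\le s+1$. Theorem \ref{KZthm} gives an affine $L'\colon\F_p^l\to\F_p^d$ with $Q\circ L'=r$ and $P\circ L'=P\circ L$. Then $\phi^*\circ L=\phi^*\circ L'=\phi\circ L'$, and the restriction of this map to $\{0,1\}^l$ is a cube. So $\phi^*$ sends parallelepipeds of dimension at most $s+1$ to cubes. The proof of Lemma \ref{lift} uses only these, and it produces $g^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Suppose that the theorem fails for some $s$ and $\e$. For each index $i$, take a counterexample with $\delta=1/i$ and $C=p_0=i$. By Proposition \ref{deg}, $|\E_VfF(\phi)|\gg1$ for a spherical orbit $\phi=g\Gamma$ adapted to a filtration of degree at most $s$.

If $d\to\infty$, Proposition \ref{periodic} extends $F(\phi)$ to an element of $\Nil_p^{s;C,1}(\F_p^d)$ with $C$ bounded. If $d$ is bounded, choose boundedly many smooth $\rho_l\colon\R^d\to[0,1]$, each supported in a box of side $1/2$, with $\sum_l\sum_{u\in\Z^d}\rho_l(\cdot+u)=1$. The corresponding nilsequences in Theorem \ref{Manthm} have bounded complexity and add up to $F(\phi)$ on $V$. So one of them has correlation $\gg1$ with $f$. Both cases contradict the choice of the counterexamples.
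\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $s=0$ take $\phi=1$. Suppose that $p\ge p_0(s,\e)$ is large. For $s=1$ apply Corollary \ref{u2}(i). For $s\ge2$ apply Proposition \ref{control} and Theorem \ref{lines}.

Now let $p<p_0$. Since $V$ is nonempty, Warning's theorem gives $|V|\ge p^{d-2}$. Therefore
\[
\|1_Vf\|_{U^k(\F_p^d)}=\|f\|_{U^k(V)}\,\|1_V\|_{U^k(\F_p^d)}\ge\e p_0^{-2}.
\]
Apply Theorem \ref{CGSthm} to $1_Vf$, and note that $|\E_Vf\phi|\ge|\E_{\F_p^d}1_Vf\phi|$.
\end{proof}

\appendix

\section{Results from the literature}\label{s:A}

\begin{thm}[Candela, Gonz\'alez-S\'anchez and Szegedy {\cite[Theorem 1.2]{CGS}}]\label{CGSthm}
For $k\ge2$ and $\e>0$ there are $\delta,C>0$ and a finite family of filtered nilmanifolds of degree at most $k-1$ with the following property. Let $p$ be prime, $N\ge1$, $|f|\le1$ and $\|f\|_{U^k(\F_p^N)}\ge\e$. Then $|\E fF(\Phi)|\ge\delta$ for some $X$ in the family, some map $\Phi\colon\F_p^N\to X$ sending parallelepipeds to cubes, and some $1$-bounded $F$ of Lipschitz norm at most $C$.
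\end{thm}

The filtration groups in \cite{CGS} are connected, and we have passed to the universal cover. By Lemma \ref{lift}, $F\circ\Phi$ is a $p$-periodic nilsequence.

\begin{thm}[Tao and Ziegler {\cite[Theorem 1.23]{TZ}}, for subgroups]\label{TZthm}
For $k\ge1$ and $\e>0$ there is $\e'>0$ with the following property. Let a finite abelian group act on a finite set $\Omega$, and let $f$ be a $1$-bounded function on $\Omega$. For a subgroup $H$, put
\[
\|f\|_{U^k_H}^{2^k}:=\E_{x\in\Omega}\|h\mapsto f(hx)\|_{U^k(H)}^{2^k}.
\]
If $(H_i)$ is a finite family of subgroups with $\E_i\|f\|_{U^k_{H_i}}\ge\e$, then $\E_{i,j}\|f\|_{U^{2k-1}_{H_i+H_j}}\ge\e'$.
\end{thm}

\begin{thm}[Green and Tao {\cite[Theorem 2.9]{GT}}]\label{GTthm}
Fix a filtered nilmanifold, a Lipschitz function $F$ of mean zero on it, and $\delta>0$. There are a constant $K$ and finitely many nontrivial horizontal characters such that the following holds. If $g\in\poly(\Z,G_\bullet)$ and $|\E_{1\le n\le N}F(g(n)\Gamma)|\ge\delta$, then one of these characters $\eta$ satisfies $\|\eta(g(1))-\eta(g(0))\|_\T\le K/N$.
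\end{thm}

\begin{thm}[Manners {\cite[Theorem 1.5]{Man}}; {\cite[Theorem B.2]{SunC}} for $d>1$]\label{Manthm}
Let $G_\bullet$ have degree at most $s$, where $s\ge1$. Let $g\in\poly(\Z^d,G_\bullet)$, let $F$ be Lipschitz, and let $\rho\colon\R^d\to[0,1]$ be smooth and supported in a box of side $1/2$. Then the function
\[
n\mapsto\sum_{u\in\Z^d}\rho(n/p+u)\,F(g(n+pu)\Gamma)
\]
lies in $\Nil_p^{s;C,1}(\F_p^d)$, with $C$ independent of $p$ and $g$.
\end{thm}

The cited statements give this after a translation that moves the support of $\rho$ into $(0,1)^d$.

\begin{thm}[Kazhdan and Ziegler {\cite[Theorem 2.9]{KZ}}]\label{KZthm}
Define the \emph{rank} of a polynomial $P$ of degree at least $2$ as the least number of products, each of two polynomials of smaller degree, that add up to $P$. The rank is infinite in degree $1$, and zero if $P=0$. For all $m,l,D$ there is $R$ with the following property. Let $p>D$, and let $P_0,\dots,P_m$ be polynomials on $\F_p^d$ of degree at most $D$, all of whose nontrivial linear combinations have rank at least $R$. Then for any polynomials $R_i$ on $\F_p^l$ with $\deg R_i\le\deg P_i$, there is an affine map $\sigma\colon\F_p^l\to\F_p^d$ with $P_i\circ\sigma=R_i$ for all $i$.
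\end{thm}

\section{The sharpness of the dimension}\label{s:B}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $a$ be a quadratic non-residue modulo a large prime $p$. We first treat $k=d\in\{5,6\}$, and $2\le d\le4$ with $k\ge d$. For $d=2,3,4,5,6$ respectively, let $V$ be given by
\begin{gather*}
x_1^2-ax_2^2=1,\qquad x_1x_2+x_3^2=a,\qquad x_1x_2+x_3^2-ax_4^2=0,\\
x_1x_2+x_3x_4+x_5^2=a,\qquad x_1x_2+x_3x_4+x_5^2-ax_6^2=0 .
\end{gather*}
Choose an independent random sign for each one-dimensional subspace of $\F_p^d$. Let $f(x)$ be the sign of $\F_px$, with $f(0)=1$.

For every cube $\bc$, the expectation of $f(\bc)$ is $0$ or $1$. It is $1$ for collapsed cubes, and for cubes contained in a one-dimensional subspace that avoid $0$. It is also $1$ for generic cubes. Indeed, these exist only if $k=d$. Then \eqref{cube} forces $x=-\frac12\sum_ih_i$, so opposite vertices are negatives of each other. We check that cubes of these three kinds form a proportion $\gg1$ of $\Box_k(V)$.

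For $d=2,3$ there are no ruled cubes. For $d=4$ every ruled cube lies in $W(\bc)$, which has dimension one, and most such cubes avoid $0$. Now let $k=d\in\{5,6\}$. By Lemma \ref{count}, there are $\asymp p^{e(d,d)}$ generic cubes and $O(p^{e(d,d)})$ cubes with $\dim W(\bc)\le1$. Both forms have Witt index $2$, so only $\dim W=2$ remains.
\begin{itemize}
\item If $d=5$, the form on $W^\perp/W$ is equivalent to $x_5^2$ and does not represent $a$. So there are no such cubes.
\item If $d=6$, that form is anisotropic, so the cube lies in $W$. There are $O(p^5)$ choices of $W$, and hence $O(p^{19})$ such cubes, while $e(6,6)=20$.
\end{itemize}
It follows that $\|f\|_{U^k(V)}\gg1$ with probability $\gg1$.

For fixed $C$ and $\delta$, the set $\Nil_p^{s;C,1}(\F_p^d)$ has a $\delta/2$-net of size $p^{O(1)}$ in the supremum norm. This is a standard fact. There are finitely many nilmanifolds, and the functions $F$ lie in a compact set. After multiplication by a $\Gamma$-valued polynomial, the coefficients of $g$ are bounded. Changing them by at most $p^{-K}$, for a large constant $K$, changes $g$ by $o(1)$ on $\{0,\dots,p-1\}^d$.

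On $V\setminus\{0\}$ the function $f$ involves $\gg p$ independent signs with equal weights. By Hoeffding's inequality, it has correlation above $\delta/2$ with a given element of the net with probability $O(e^{-cp})$, where $c=c(C,\delta)>0$. So with probability $1-o(1)$, it has correlation at most $\delta$ with all of $\Nil_p^{s;C,1}(\F_p^d)$. This disproves $\SGI(d,k-1)$ in all these cases.

It remains to disprove $\SGI(3,1)$. Take $M=Q=x_1x_2-x_3^2$. Every nonzero point of $V$ has the form $x=\lambda(u^2,v^2,uv)$, and $f(x):=\chi(\lambda)$ is well defined. Put $f(0)=0$. If $x'=\lambda'(u'^2,v'^2,u'v')$, then $Q(x-x')=-\lambda\lambda'(uv'-vu')^2$. So $f(x)f(x')=\chi(-Q(x-x'))$ whenever $Q(x-x')\ne0$. Hence $f(\bc)=1$ for generic $2$-cubes, and $\|f\|_{U^2(V)}\to1$.

On the other hand, summing over $\lambda$ first shows that $f$ has correlation $O(p^{-1/2})$ with every character. Periodic nilsequences of degree one and bounded complexity are uniformly approximated by bounded linear combinations of characters. So $f$ has correlation $o(1)$ with all of them.
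\end{proof}

\end{document}
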